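\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{goal}{Goal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\title{Globally Rigid Networks of Near-Minimum Cost:\\
An Approximation Scheme in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{globally rigid} in $\R^d$ if the edge lengths of a generic
placement of its vertices determine the placement up to isometry. We study the
problem of finding a cheapest globally rigid graph on a given set of points.
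For $d=1$ this is the biconnectivity problem, whose Euclidean version has had
an approximation scheme since the 1990s. For $d\ge2$ only constant-factor
approximations were known, even for points in the plane.

\textbf{We give a deterministic polynomial-time approximation scheme for every
fixed $d$ and all metrics of bounded doubling dimension.} The scheme needs no
combinatorial characterization of global rigidity. It splits the input into
sparse instances, each having a near-optimal solution of bounded carving width.
A dynamic program then finds such a solution together with a certificate of
global rigidity over a small finite field.

We also prove two hardness results for every fixed $d$. Unless
$\mathrm P=\mathrm{NP}$, there is no fully polynomial scheme for points in
$\R^3$, and there is no approximation scheme for general metrics.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph. A placement $p:V\to\R^d$ is \emph{generic} if its
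coordinates are algebraically independent over $\mathbb Q$. The graph is
\emph{globally rigid in $\R^d$} if, for every generic $p$, any placement
$p':V\to\R^d$ with the same edge lengths as $p$ has the same distances between
all pairs of vertices. This is the condition under which a sensor network in
generic position can be located, up to isometry, from the distances measured
along its links~\cite{A06}.

In the \emph{metric minimum-cost globally rigid spanning subgraph problem}, we
are given an $n$-point metric $(V,c)$. We seek a graph $G$ on $V$ that is
globally rigid in $\R^d$ and minimizes $c(G)=\sum_{uv\in E(G)}c(u,v)$. The
metric only supplies the costs, so its dimension need not be related to $d$.

\paragraph{Dimension one.}
A graph with at least three vertices is globally rigid in $\R^1$ exactly when
it is $2$-connected. Following the schemes of Arora~\cite{Aro98} and
Mitchell~\cite{Mit99} for the Euclidean traveling salesman problem, Czumaj and
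Lingas~\cite{CL99} gave a polynomial-time approximation scheme (PTAS) for
Euclidean $k$-connectivity. This covers the case $d=1$ with Euclidean costs.

\paragraph{Dimension two.}
Jackson and Jord\'an~\cite{JJ05} characterized the graphs that are globally
rigid in $\R^2$. The minimum-cost problem was studied by Jord\'an and
Mih\'alyk\'o~\cite{JM19}. They showed that it is NP-hard for metric costs, and
gave a $2$-approximation for $d=2$, with the better ratio $1.61$ for points in
the Euclidean plane. For arbitrary costs and $d=2$, Jord\'an and
Vill\'anyi~\cite{JV24} gave a $5$-approximation.

\paragraph{Higher dimensions.}
For general $d$, global rigidity is characterized by an algebraic
condition~\cite{Con05,GHT10}, which can be tested in randomized polynomial
time~\cite{GHT10}. For each fixed $d\ge3$, the metric problem has a
constant-factor approximation~\cite{JM19}. We know of no better bound for
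Euclidean costs.

\subsection{Research Agenda: From Connectivity to Rigidity}

These results leave open whether rigidity can be approximated as well as
connectivity on geometric inputs. Schemes for tours and trees reroute edges
through portals and then take shortcuts. These operations do not preserve
global rigidity: the lengths of the edges of a path do not determine the
distance between its ends.

\begin{goal}\label{g1}
Obtain a PTAS for Euclidean costs and, more generally, for doubling metrics.
\end{goal}

A scheme based on dynamic programming must also summarize a partial solution
by a short record. For connectivity, a partition of the boundary vertices is
such a record. It is much less clear what to record for a property that is
characterized only by the ranks of matrices with generic entries.

\begin{goal}\label{g2}
Handle every dimension $d$ with one deterministic algorithm.
\end{goal}

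\subsection{Our Contribution}

A metric has \emph{doubling constant} $\lambda$ if each ball is covered by
$\lambda$ balls of half the radius. Subsets of a Euclidean space of fixed
dimension have bounded doubling constant. Our main result meets both goals.

\begin{theorem}\label{thm:main}
Fix $d\ge1$, $\lambda\ge1$ and $\eps>0$. There is a deterministic
polynomial-time algorithm that, given a metric $(V,c)$ with doubling constant
$\lambda$, finds a graph on $V$ that is globally rigid in $\R^d$ and costs at
most $1+\eps$ times the minimum.
\end{theorem}

To our knowledge, this is the first approximation scheme for any $d\ge2$. The
next theorem shows that it cannot be made fully polynomial, and that the
doubling assumption cannot be dropped.

\begin{theorem}\label{thm:hard}
Fix $d\ge1$.
\begin{enumerate}
\item[(1)] The problem is NP-hard for Euclidean distances between points of
$\R^3$. It has no fully polynomial approximation scheme on such inputs unless
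$\mathrm P=\mathrm{NP}$.
\item[(2)] For some $\eps_d>0$, it is NP-hard to approximate the problem within
$1+\eps_d$ in general metrics.
\end{enumerate}
\end{theorem}

The exponent of the running time in Theorem~\ref{thm:main} depends on $d$,
$\lambda$ and $\eps$. We do not determine whether its dependence on $\eps$ can
be removed, or whether the exact problem with $d\ge2$ is NP-hard already for
points in the plane.

\subsection{A Three-Step Framework}

Fix $d$. We call a graph \emph{feasible} if it is globally rigid in $\R^d$, and
write $\opt(V,c)$ for the least cost of a feasible graph on $V$. We write
$\mst(S)$ for the cost of a minimum spanning tree of $S$. Intermediate
instances will be \emph{pseudometrics}, in which distinct points may be at
distance zero.

\begin{definition}[Sparse instance]
A pseudometric $(V,c)$ is \emph{$q$-sparse} if $\mst(S)\le q\cdot\diam(S)$ for
every nonempty $S\subseteq V$.
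\end{definition}

The first step reduces the problem to sparse instances.

\begin{theorem}[Decomposition]\label{thm:decomp}
For fixed $d$, $\lambda$ and $\eps\in(0,1)$ there is an integer $q$ with the
following property. From a metric $(V,c)$ with doubling constant $\lambda$, one
can compute in polynomial time $q$-sparse pseudometrics
$(V_1,c_1),\dots,(V_J,c_J)$, with $V_j\subseteq V$ and $J\le n$, such that:
\begin{enumerate}
\item[(1)] $\sum_j\opt(V_j,c_j)\le(1+\eps)\opt(V,c)$.
\item[(2)] Any feasible graphs $G^j$ on the sets $V_j$ can be combined in
polynomial time into a feasible graph on $V$ of cost at most
$(1+\eps)\sum_jc_j(G^j)$.
\end{enumerate}
\end{theorem}

Splitting off a smallest dense ball is an idea of Bartal, Gottlieb and
Krauthgamer~\cite{BGK16} for the traveling salesman problem. Paying for new
edges with the weight that disappears when a cluster is contracted is also the
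accounting used for light spanners, in particular by Le and
Solomon~\cite{LS21}. Our difficulty is that many long edges may end at distinct
points of the ball, and merging their ends may destroy global rigidity. We
therefore never delete a point. We move the points of the ball to a few
locations and keep them as distinct vertices at distance zero.

For the second step, let $\partial_GX$ denote the set of edges of $G$ with
exactly one end in $X$.

\begin{definition}[Carving~\cite{ST94}]
A \emph{carving} of $V$ is the family of sets obtained by recursively splitting
$V$ into two nonempty parts until only singletons remain. A graph $G$ on $V$
has \emph{carving width} at most $K$ if some carving has $|\partial_GX|\le K$
for all of its sets $X$.
\end{definition}

\begin{theorem}[Structure]\label{thm:structure}
For fixed $d$, $q$ and $\eps\in(0,1)$ there is an integer $K$ with the
following property. From a $q$-sparse metric $(V,c)$, one can compute in
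polynomial time a spanning tree $T$ such that, for some feasible $G$ on $V$
with $c(G)\le(1+\eps)\opt(V,c)$, the graph $G\cup T$ has carving width at
most $K$.
\end{theorem}

The algorithm knows neither $G$ nor the carving. The tree $T$ confines the sets
of the carving to a known family of polynomial size. The third step optimizes
over this family.

\begin{theorem}[Optimization]\label{thm:dp}
Fix $d$ and $K$. Suppose we are given a metric $(V,c)$ and a spanning tree $T$,
and that $G\cup T$ has carving width at most $K$ for some feasible $G$ on $V$.
Then a feasible graph on $V$ of cost at most $c(G)$ can be found in
deterministic polynomial time.
\end{theorem}

The proof uses the algebra behind the randomized test of Gortler, Healy and
Thurston~\cite{GHT10}. Modulo a prime of polynomial size, there are only
polynomially many subspaces of a space of bounded dimension. They can serve as
the records of a dynamic program. The program also searches for the placement
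that the test would choose at random, which makes it deterministic.

\subsection{Glossary}

\begin{center}
\begin{tabular}{|l|l|}\hline
\textbf{Notation}&\textbf{Meaning}\\\hline
$d$, $\lambda$&Dimension of rigidity; doubling constant of the costs.\\\hline
$D$, $\kappa$&The constants $\binom{d+1}2$ and $(d+1)(d+2)$.\\\hline
$B(x,r)$&The points at distance at most $r$ from $x$.\\\hline
$G[X]$, $\partial_GX$&The subgraph induced by $X$; the edges leaving $X$.\\\hline
$\widehat T$&The thickening of a tree $T$ (Lemma~\ref{lm:basic}).\\\hline
$R(p)$, $\Omega(\omega)$&The rigidity matrix and the stress matrix.\\\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

Distances are given as rational numbers. Euclidean distances may first be
rounded up to multiples of a sufficiently small unit. This keeps the triangle
inequality and a bounded doubling constant, and changes costs by a factor of at
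most $1+\eps$.

Doubling a tree and taking shortcuts gives a path through $S$ of length at most
$2\mst(S)$. It also gives
\begin{equation}\label{eq:subset}
\mst(S)\le2\mst(S')\qquad\text{whenever }S\subseteq S'.
\end{equation}
We set $\mst(\emptyset)=0$. Complete graphs, including single edges, are
feasible. Feasible graphs are connected, so $\mst(V)\le\opt(V,c)$.

\begin{lemma}\label{lm:basic}
Let $G$ be a feasible graph on $V$.
\begin{enumerate}
\item[(a)] \textbf{(Replacement)} Let $G'$ be a graph on $V$. If the two ends
of each edge of $G$ lie in a common feasible subgraph of $G'$, then $G'$ is
feasible.
\item[(b)] \textbf{(Restriction)} Let $\emptyset\ne X\subseteq V$, and let $S$
be the set of vertices of $X$ with a neighbor outside $X$. The union of $G[X]$
and any feasible graph on $S$ is feasible.
\item[(c)] \textbf{(Thickening)} For every tree $T$ there is a feasible graph
$\widehat T$ on the same vertices such that $c(\widehat T)\le\kappa\,c(T)$ for
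every pseudometric $c$, and $|\partial_{\widehat T}X|\le\kappa|\partial_TX|$
for every set $X$.
\end{enumerate}
The same statements hold with ``connected'' in place of ``feasible'' and $1$ in
place of $\kappa$.
\end{lemma}

\begin{proof}
(a) Suppose $p'$ has the same edge lengths on $G'$ as a generic $p$. Then it
preserves all distances inside each feasible subgraph of $G'$. So it preserves
the edge lengths of $G$, and hence all distances.

(b) Let $p$ be generic on $X$, and let $p'$ have the same edge lengths on the
union. After an isometry, $p'=p$ on $S$. Extend $p$ to a generic placement of
$V$, and put $p'=p$ outside $X$. The two placements have the same edge lengths
on $G$, so all their distances agree.

(c) List the vertices in order of first appearance on an Euler tour of $T$.
Join two vertices if their positions in the list differ by at most $d+1$. The
first $d+1$ vertices form a clique, and each later vertex has $d+1$ earlier
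neighbors. A point of $\R^d$ is determined by its distances to $d+1$ affinely
independent points, so this graph is feasible. (It is a trilateration
graph~\cite{A06}.) Route each new edge along the tour between the first
appearances of its ends. Each step of the tour is used at most
$1+2+\dots+(d+1)=\kappa/2$ times, and each edge of $T$ accounts for two steps.
Both bounds follow.

For connectivity, (a) and (b) are immediate, and we take $\widehat T=T$.
\end{proof}

Theorems~\ref{thm:decomp} and~\ref{thm:structure} use no further rigidity
theory. The remaining proofs need some linear algebra. Let $\F$ be a field and
$p:V\to\F^d$. The \emph{rigidity matrix} $R(p)$ is the matrix, with one row per
edge, of the linear map
\[
(y_v)_{v\in V}\longmapsto\bigl((p_u-p_v)\cdot(y_u-y_v)\bigr)_{uv\in E},
\qquad y_v\in\F^d .
\]
A row vector $\omega\in\F^E$ is a \emph{stress} of $p$ if $\omega R(p)=0$.
Equivalently, every vertex $v$ is in \emph{equilibrium}:
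$\sum_{u:uv\in E}\omega_{uv}(p_v-p_u)=0$. The \emph{stress matrix}
$\Omega(\omega)$ is defined by
$(\Omega(\omega)z)_v=\sum_{u:uv\in E}\omega_{uv}(z_v-z_u)$ for $z\in\F^V$.

For $n\ge d+1$ and generic real $p$, the rank of $R(p)$ is at most $dn-D$. The
graph is \emph{rigid} if equality holds~\cite{AR78}.

\begin{theorem}\label{thm:known}
Let $G$ have $n\ge d+2$ vertices.
\begin{enumerate}
\item[(1)] (Hendrickson~\cite{Hen92}) If $G$ is feasible, then it is
$(d+1)$-connected and rigid, and it stays rigid after the deletion of any edge.
\item[(2)] (Connelly~\cite{Con05}; Gortler, Healy and Thurston~\cite{GHT10})
$G$ is feasible if and only if some generic real $p$ has a stress $\omega$ with
$\rank\Omega(\omega)\ge n-d-1$.
\end{enumerate}
\end{theorem}

\section{The Approximation Scheme: Proof of Theorem~\ref{thm:main}}

We may assume $\eps<1$. Apply Theorem~\ref{thm:decomp}, and consider one
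instance $(V_j,c_j)$. If $c_j$ vanishes on $V_j$, take the complete graph.
Otherwise let $\mu$ be its least positive distance. Identify $V$ with
$\{1,\dots,n\}$ and define a metric on $V_j$ by
\[
c_j'(u,v)=c_j(u,v)+\eps\mu\,|u-v|/n^3 .
\]
The cost of any graph increases by at most $\eps\mu\le\eps\opt(V_j,c_j)$.

The metric $c_j'$ is $(q+1)$-sparse. Indeed, a set of $c_j$-diameter zero
becomes a subset of a line, so its spanning tree costs its diameter. Every
other set has diameter at least $\mu$.

Theorems~\ref{thm:structure} and~\ref{thm:dp}, applied to $c_j'$, give a
feasible graph $G^j$ on $V_j$ with
\[
c_j(G^j)\le(1+\eps)\opt(V_j,c_j')\le(1+\eps)^2\opt(V_j,c_j).
\]
By Theorem~\ref{thm:decomp}, these graphs combine into a feasible graph of cost
at most $(1+\eps)^4\opt(V,c)$. Rescaling $\eps$ completes the proof.\qed

\section{Lower Bounds: Proof of Theorem~\ref{thm:hard}}

\subsection{Points in $\R^3$}

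We use one theorem to construct feasible graphs and one count to constrain
them.

\begin{theorem}[Connelly, Jord\'an and Whiteley~\cite{CJW13}]\label{thm:bodybar}
Let $M$ be a connected loopless multigraph on at least two vertices that
contains $D$ edge-disjoint spanning trees after the deletion of any edge.
Replace each vertex $w$ by a clique on $\deg_M(w)$ vertices, and the edges of
$M$ by pairwise disjoint edges between the corresponding cliques. The resulting
graph is feasible.
\end{theorem}

These cliques have at least $D+1\ge d+1$ vertices. So the graph stays feasible
if we enlarge them.

\begin{observation}\label{obs:count}
Partition the vertices of a feasible graph into $s\ge2$ parts, each of size at
least $d+1$. Then more than $D(s-1)$ edges join different parts.
\end{observation}

\begin{proof}
The rows of $R(p)$ for the edges inside the parts have rank at most $dn-Ds$.
So a rigid graph has at least $D(s-1)$ other edges. By
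Theorem~\ref{thm:known}(1), this remains true after deleting one of them.
\end{proof}

We reduce from \emph{tree augmentation}, which is
NP-complete~\cite{FJ81,CJR99}. The input is a tree, a set of pairs of its nodes
called \emph{links}, and an integer $k$. The question is whether some $k$ or
fewer links cover all tree edges. A link \emph{covers} the edges of the tree
path between its ends.

\paragraph{Construction.}
Number the nodes $1,\dots,a$, and number the tree edges and links together
$1,\dots,b$. We may assume $1\le k\le b$. For a large integer $C=C(d)$, put
\[
L=Cb,\qquad L'=(k+1)L,\qquad h=(2D+4)L',\qquad W=8h .
\]
For node $i$, draw the segment from $(iW,0,0)$ to $(iW,bW,0)$. For the $j$th
pair $ii'$, draw the polygonal path
\[
(iW,jW,0),\quad(iW,jW,W),\quad(i'W,jW,W),\quad(i'W,jW,0).
\]
On its first segment mark an open \emph{gap} starting at height $W/4$. The gap
has length $L$ for a link and $W/2$ for a tree edge. Removing the gaps leaves
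one geometric tree $S_i$ for each node $i$. These trees have $O(b)$ leaves in
total.

The \emph{sites of node $i$} are the integer points of $S_i$ and of its
translate $S_i+(1,1,1)$. The integer points in the gap of a tree edge are also
sites, and form its \emph{strand}. Let $N$ be the number of sites. Two
separation properties follow from the coordinates.
\begin{itemize}
\item Sites of different nodes are at distance at least $L-1$. They are within
distance $L'$ only if they lie on opposite sides of the gap of a link.
\item A site on a strand is within distance $L'$ only of sites on that strand
and sites of the two nodes it joins.
\end{itemize}

Replace each site by a \emph{cluster} of $4D$ points, so that $n=4DN$. We first
let the points of a cluster coincide.

\begin{lemma}\label{lm:gap}
If at most $k$ links cover the tree, then $\opt\le D(N-1)+(k+\frac14)L$.
Otherwise $\opt>D(N-1)+(k+\frac12)L$.
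\end{lemma}

\begin{proof}
Define a graph $U$ on the sites. Take the unit edges along the trees $S_i$,
their translates, and the gaps of tree edges. Also join each leaf of $S_i$ to
its translate. Then $U$ is connected and has length $N-1+O(b)$. The sites of
each node induce a $2$-edge-connected subgraph.

Given a cover, take $D$ copies of $U$, and one edge of length $L$ across the
gap of each chosen link. One copy of $U$ together with these links is
$2$-edge-connected. So the multigraph satisfies the hypothesis of
Theorem~\ref{thm:bodybar}. Its degrees are at most $3D+1\le4D$. We obtain a
feasible graph of cost $D(N-1)+O(Db)+kL$, which proves the first claim for
large $C$.

Conversely, let $G$ be feasible with $c(G)\le D(N-1)+(k+\frac12)L$. By
Observation~\ref{obs:count}, at least $D(N-1)$ edges join different clusters.
Each has length at least $1$, and the sum of $c(e)-1$ over them is at most
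$(k+\frac12)L$. Hence no edge is longer than $L'$, and at most $k$ edges have
length $L-1$ or more. Select the links whose gaps are crossed by an edge of
$G$. There are at most $k$ of them.

Suppose some tree edge is not covered. Let $Y$ consist of the $h$ middle
clusters of its strand. Cutting the strand between two consecutive clusters of
$Y$ splits all clusters into two sides, according to the two sides of the tree
edge. By the separation properties, every edge of $G$ between the sides has
both ends on this strand. By Observation~\ref{obs:count}, there are at least
$D+1$ such edges. For the $h-1-2L'$ middle cuts they all lie inside $Y$. So the
edges inside $Y$ cost at least $(D+1)(h-1-2L')$.

Now apply Observation~\ref{obs:count} with $Y$ as one part and each other
cluster as a part. The edges not inside $Y$ cost at least $D(N-h)$. Altogether
\[
c(G)\ge D(N-1)+h-1-2(D+1)L'=D(N-1)+2L'-1,
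\]
a contradiction.
\end{proof}

Finally, move the points to distinct positions within $1/(4n^2)$ of their
sites. This changes the cost of any graph by at most $1/4$, so the additive gap
of Lemma~\ref{lm:gap} persists. All costs are polynomially bounded, and
Theorem~\ref{thm:hard}(1) follows.\qed

\subsection{General Metrics}

For some $\gamma>0$, it is NP-hard to distinguish Hamiltonian $N$-vertex graphs
from those whose vertices cannot be covered by at most $\gamma N$ disjoint
paths~\cite{PY93,KMR97}. Given such a graph $H$, add $d-1$ \emph{apex}
vertices. Assign cost $2$ to the $A=(d-1)N+\binom{d-1}2$ pairs that contain an
apex, cost $3$ to the edges of $H$, and cost $4$ to all other pairs. This is a
metric.

Adding a universal vertex to a graph that is globally rigid in $\R^i$ gives a
graph that is globally rigid in $\R^{i+1}$~\cite{CW10}. So a Hamiltonian cycle
of $H$ yields a feasible graph of cost $2A+3N=O(N)$.

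Conversely, let $G$ be feasible with $c(G)\le2A+3N+\gamma N/3$. Let $G_0$ be
obtained by deleting the apexes. Suppose $G$ omits $\alpha$ apex pairs, and
$G_0$ has $N+\beta$ edges, of which $z$ have cost $4$. By
Theorem~\ref{thm:known}(1), $G$ has at least $d(N+d-1)-D+1=A+N$ edges, so
$\beta\ge\alpha$. Therefore
\[
\beta+z\le3\beta-2\alpha+z=c(G)-2A-3N\le\gamma N/3 .
\]
By the same theorem, $G_0$ is $2$-connected. Its degrees are at least $2$ and
exceed $2$ by $2\beta$ in total. Deleting at most $2\beta+z$ edges thus leaves
a spanning subgraph of $H$ of maximum degree at most $2$. This subgraph has at
most $2\gamma N/3+1$ components, each a path or a cycle. For large $N$ this
gives a cover by at most $\gamma N$ paths, and Theorem~\ref{thm:hard}(2)
follows.\qed

\section{Collapsing Dense Balls: Proof of Theorem~\ref{thm:decomp}}

\paragraph{Parameters.}
Put $\Lambda=2\lambda^3$ and $m=\lceil600\kappa\Lambda/\eps\rceil$. By the
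doubling property there is an integer $M=M(\lambda,m)$ such that, for every
$r>0$, a ball of radius $3r$ contains at most $M$ points with pairwise
distances greater than $r/(2m^2)$. Put $q_0=6Mm$ and $q=\Lambda q_0$.

\paragraph{Net hierarchy.}
Scale $c$ so that distinct points are at distance greater than $1$. Let
$N_0=V$. For $h\ge1$, let $N_h$ be a maximal subset of $N_{h-1}$ with pairwise
distances greater than $2^h$. Give each point of $N_{h-1}$ a parent in $N_h$
within distance $2^h$, and let $v^h$ be the ancestor of $v$ in $N_h$. Then
\begin{equation}\label{eq:net}
c(v^h,v^{h'})\le2^{h'+1}-2^{h+1}\qquad(h\le h').
\end{equation}

\subsection{The Construction}

Each vertex $v$ has a \emph{level} $h(v)$, initially $0$, and a
\emph{location} $v^{h(v)}$. Let $\pi_j(v)$ be its location at the start of
round $j\ge1$, and put $c_j(u,v)=c(\pi_j(u),\pi_j(v))$. Thus $c_1=c$. We write
$B_j$ and $\mst_j$ for balls and spanning tree costs under $c_j$. A pair
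$(x,r)$ with $x\in V$ and $r>0$ is \emph{dense} if $\mst_j(B_j(x,r))>q_0r$.

\begin{quote}
\textbf{Round $j$.} If there is no dense pair, set $J=j$ and $V_J=V$, and stop.
Otherwise:

\emph{Step 1.} Choose a dense pair $(x,r)$ with $r$ smallest, and set $r_j=r$.

\emph{Step 2.} Consider the $m$ annuli
\[
\{v:\ r+(i-1)r/m<c_j(x,v)\le r+ir/m\},\qquad i=1,\dots,m.
\]
Let $A_j$ be one that minimizes $\mst_j$, and let $I_j=B_j(x,r+(i-1)r/m)$ be
the ball inside it. Set $V_j=I_j\cup A_j$.

\emph{Step 3.} Let $g_j=\lfloor\log_2(r/m^2)\rfloor$. For every $v\in I_j$,
replace $h(v)$ by $\max\{h(v),g_j\}$.
\end{quote}

The output consists of the instances $(V_j,c_j)$. In Step~1 it suffices to try
radii equal to distances from $x$, so a round takes polynomial time. By Step~2,
\begin{equation}\label{eq:buffer}
c_j(u,v)>r_j/m\qquad\text{for all }u\in I_j,\ v\notin V_j .
\end{equation}
For $j<J$, let $b_j=\mst_{j+1}(V_j)$ be the weight of $V_j$ after its collapse.

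\begin{lemma}\label{lm:round}
We have $J\le n$, and every $(V_j,c_j)$ is $q$-sparse. Moreover,
$b_j\le\frac{34\Lambda}m\mst_j(V_j)$ for $j<J$.
\end{lemma}

\begin{proof}
Fix $j<J$, and write $r=r_j$ and $B=B_j(x,2r)\supseteq V_j$.

\emph{Termination.} The vertices of $B_j(x,r)\subseteq I_j$ occupy more than
$q_0\ge M$ locations, since otherwise a star centered at $x$ would show that
$(x,r)$ is not dense. No vertex outside $I_j$ shares these locations. Step~3
moves each vertex by at most $2r/m^2\le r$. Afterwards the locations of $I_j$
lie within $3r$ of $\pi_j(x)$ and are more than $2^{g_j}>r/(2m^2)$ apart. So
there are at most $M$ of them. The number of occupied locations decreases, and
hence $J\le n$.

\emph{Sparsity.} By the minimality of $r$ and~\eqref{eq:subset}, a set $S$ of
$c_j$-diameter less than $r$ has $\mst_j(S)\le2q_0\diam(S)$. Any $S\subseteq B$
splits into at most $\lambda^3$ parts of diameter at most $r/2$. Thus
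\begin{equation}\label{eq:ballweight}
\mst_j(S)\le\lambda^3(q_0r+4r)\le qr\qquad(S\subseteq B).
\end{equation}
These two bounds show that $(V_j,c_j)$ is $q$-sparse. The last instance has no
dense pair, so it is $2q_0$-sparse by~\eqref{eq:subset}.

\emph{Weight reduction.} By~\eqref{eq:ballweight}, some path through $B$ has
length at most $2qr$. Partition its vertices into at most $2qm+1\le3qm$
subpaths, each shorter than $r/m$. Each subpath meets at most two annuli. So
for some annulus, the subpaths that meet it have total length at most $4qr/m$.

Take a maximal subset of $B$ with pairwise $c_j$-distances greater than
$r/m^2$. It has at most $M$ points. Join each of the above subpaths to it by an
edge of length at most $r/m^2$, and join each of its points to $x$. The result
is a connected graph that contains the annulus and costs at most
\[
4qr/m+3qr/m+2Mr\le8qr/m .
\]
By~\eqref{eq:subset}, $\mst_j(A_j)\le16qr/m$. Step~3 does not move $A_j$.
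Afterwards $I_j$ has at most $M$ locations and $V_j$ has diameter at most $6r$.
Hence $b_j\le16qr/m+6Mr\le17qr/m$. On the other hand, $\mst_j(V_j)>q_0r/2$ by
density and~\eqref{eq:subset}. Since $q=\Lambda q_0$, the claim follows.
\end{proof}

\subsection{Analysis}

Let $s_j(v)=c(\pi_j(v),\pi_{j+1}(v))$ be the distance that $v$ moves in round
$j$. The next lemma says that the distance between two vertices hardly changes
until they first appear in a common instance.

\begin{lemma}\label{lm:drift}
Let $1\le a\le b\le J$. Suppose no $V_j$ with $a\le j<b$ contains both $u$ and
$v$. Then
\[
\sigma:=\sum_{a\le j<b}\bigl(s_j(u)+s_j(v)\bigr)\le\frac8m\,c_a(u,v),
\qquad |c_b(u,v)-c_a(u,v)|\le\sigma .
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $|c_j(u,v)-c_a(u,v)|\le\sigma$ for
$a\le j\le b$. Suppose the level of $u$ rises in these rounds, and let $j$ be
the last round in which it does. By~\eqref{eq:net}, the moves of $u$ sum to at
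most $2^{g_j+1}\le2r_j/m^2$. We have $u\in I_j$, and hence $v\notin V_j$.
By~\eqref{eq:buffer}, $r_j/m<c_a(u,v)+\sigma$. The same argument applies to
$v$. So $\sigma\le\frac4m(c_a(u,v)+\sigma)$, and the lemma follows because
$m\ge8$.
\end{proof}

\begin{lemma}\label{lm:split}
Let $\beta=\sum_{j<J}b_j$. Then
\begin{align}
\sum_j\opt(V_j,c_j)&\le\Bigl(1+\frac{24\kappa}m\Bigr)\opt(V,c)+4\kappa\beta,
\label{eq:splitopt}\\
\sum_j\mst_j(V_j)&\le2\mst(V)+4\beta.\label{eq:splitmst}
\end{align}
\end{lemma}

\begin{proof}
Let $G_1$ be optimal for $(V,c)$. For $j<J$, obtain $G_{j+1}$ from $G_j$ by
deleting the edges inside $V_j$ and adding the thickening of a $c_{j+1}$-minimum
spanning tree of $V_j$. By Lemma~\ref{lm:basic}(a) and~(c), every $G_j$ is
feasible, and the added edges have $c_{j+1}$-cost at most $\kappa b_j$.

For $j<J$, let $S_j$ be the set of vertices of $V_j$ with a $G_j$-neighbor
outside $V_j$. Take a minimum spanning tree on the new locations of $V_j$, and
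join the old location of each $v\in S_j$ to its new one. By~\eqref{eq:subset},
$\mst_j(S_j)\le2b_j+2\sum_{v\in S_j}s_j(v)$. Lemma~\ref{lm:basic}(b) and~(c)
now give
\begin{equation}\label{eq:piece}
\opt(V_j,c_j)\le c_j(G_j[V_j])+2\kappa\sum_{v\in S_j}s_j(v)+2\kappa b_j .
\end{equation}
For $j=J$ the first term alone is an upper bound.

We charge the first two terms to edges. The edges of $G_1$ are \emph{born} in
round $1$. The edges added to form $G_a$ are born in round $a$, and are
regarded as new even if the same pair was used before. An edge $e$ born in
round $a$ \emph{dies} in the first round $b\ge a$ in which $V_b$ contains both
its ends. This round exists because $V_J=V$.

The edge $e$ appears in the first term of~\eqref{eq:piece} only for $j=b$. Each
$v\in S_j$ is an end of an edge of $G_j$ that does not die in round $j$, and we
charge $2\kappa s_j(v)$ to one such edge. With $\sigma$ as in
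Lemma~\ref{lm:drift}, the total charge to $e$ is at most
\[
c_b(e)+2\kappa\sigma\le c_a(e)+(1+2\kappa)\sigma\le(1+24\kappa/m)\,c_a(e).
\]
The costs of all edges at birth sum to at most $\opt(V,c)+\kappa\beta$. Since
$m\ge24\kappa$, summing~\eqref{eq:piece} gives~\eqref{eq:splitopt}.

This argument used feasibility only through Lemma~\ref{lm:basic}. Repeating it
for connected graphs, with $1$ in place of $\kappa$, gives~\eqref{eq:splitmst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
By Lemma~\ref{lm:round} and~\eqref{eq:splitmst},
$\beta\le\frac{34\Lambda}m(2\mst(V)+4\beta)$. As $m\ge272\Lambda$, we get
$\beta\le\frac{136\Lambda}m\opt(V,c)$. Substituting into~\eqref{eq:splitopt}
gives Item~(1), because $24\kappa+544\kappa\Lambda\le\eps m$.

For Item~(2), \emph{keep} an edge of $G^j$ if no $V_i$ with $i<j$ contains both
its ends, and output all kept edges. By Lemma~\ref{lm:drift} with $a=1$ and
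$b=j$, a kept edge satisfies $c(e)\le c_j(e)/(1-8/m)\le(1+\eps)c_j(e)$.

To check feasibility, let $U_j$ be the graph on $V$ formed by $G^1,\dots,G^j$
and the kept edges of $G^{j+1},\dots,G^J$. The graph $U_J$ is feasible, since
$G^J$ spans $V$. An edge of $U_j$ that is missing from $U_{j-1}$ has both ends
in some $G^i$ with $i<j$, and $G^i$ is a feasible subgraph of $U_{j-1}$. By
Lemma~\ref{lm:basic}(a) and downward induction, the output $U_0$ is feasible.
\end{proof}

\section{Carving Sparse Instances: Proof of Theorem~\ref{thm:structure}}

In this section $(V,c)$ is a $q$-sparse metric, where $q$ is a positive
integer. If $S\subseteq B(x,r)$ has pairwise distances at least $a$, then
$(|S|-1)a\le\mst(S)\le2qr$. Hence
\begin{equation}\label{eq:pack}
|S|\le1+2qr/a .
\end{equation}

\begin{definition}
A graph $\Gamma$ on $V$ is \emph{$\Delta$-lanky} if, for all $x$ and $r>0$, at
most $\Delta$ edges of length at least $r$ have an end in $B(x,r)$. It is
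\emph{$Q$-locally light} if $c(\Gamma[B(x,r)])\le Qr$ for all $x$ and $r>0$.
\end{definition}

The first notion is a slight variant of one due to Le and Than~\cite{LT22}. It
implies that all degrees are at most $\Delta$. We first show that the two
properties together bound the carving width. We then build a near-optimal
solution from graphs that have both.

\subsection{Lanky Graphs}

The next proof uses the standard separator obtained from a ball of random
radius; see~\cite{LT22}.

\begin{lemma}\label{lm:carve}
A $\Delta$-lanky, $Q$-locally light graph $\Gamma$ has carving width bounded by
a function of $q$, $\Delta$ and $Q$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pack}, a ball of radius $2r$ is covered by $\nu=1+8q$ balls of
radius $r/2$. Put $k_0=3Q+\nu\Delta$ and $k=(\nu+1)k_0+\Delta$. It suffices to
split any $X$ with $|X|\ge2$ and $|\partial X|\le k$ into two nonempty parts
that satisfy the same bound. If $|\partial X|\le k-\Delta$, split off one
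vertex.

Otherwise, let $w(v)$ be the number of edges of $\partial X$ at $v$ for
$v\in X$, and put $w(v)=0$ outside $X$. Then
$w(V)=|\partial X|>(\nu+1)k_0$. Choose a ball $B(x,r)$ of weight at least $k_0$
with $r$ smallest. A single vertex has weight at most $\Delta<k_0$, so $r>0$.
By minimality, $w(B(x,2r))<\nu k_0$.

Let $B=B(x,r')$, with $r'$ uniform in $[r,2r]$. At most $\nu\Delta$ edges of
length at least $r$ leave $B$. A shorter edge $e$ can leave $B$ only if it lies
inside $B(x,3r)$, and it does so with probability at most $c(e)/r$. The
expected number of such edges is at most $3Q$. So $|\partial B|\le k_0$ for
some $r'$.

Both $X\cap B$ and $X\setminus B$ have weight at least $k_0$. Thus each is
nonempty and has weight at most $k-k_0$. The number of edges leaving either
part is at most its weight plus $|\partial B|$, which is at most $k$.
\end{proof}

Le and Than~\cite{LT22} showed that the spanner of Chan, Gupta, Maggs and
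Zhou~\cite{CGMZ16} is lanky. We include a proof of the version we need, using
the edge redirection of~\cite{CGMZ16}.

\begin{lemma}\label{lm:spanner}
Let $\ell=1+36q$. One can compute in polynomial time an $8\ell^2$-lanky graph
$H$ in which every pair $u,v$ is joined by a path of length at most
$51\,c(u,v)$.
\end{lemma}

\begin{proof}
Order $V$ so that each point is farthest from the set of earlier points. Let
$\rho(v)$ be the distance from $v$ to the earlier points, with $\rho=\infty$
for the first point. Then $\rho$ is nonincreasing along the order. Distinct
points satisfy $c(u,v)\ge\min\{\rho(u),\rho(v)\}$. For every $r>0$, each point
is within $r$ of a point with $\rho\ge r$.

Draw an arc $u\to w$ if $w$ precedes $u$ and $c(u,w)\le9\rho(u)$.
By~\eqref{eq:pack}, out-degrees are at most $\ell$. If $\rho(u)<r$, then some
arc of length at most $2\rho(u)$ leads from $u$ to a point with
$\rho\ge2\rho(u)$. Iterating, we reach a point with $\rho\ge r$ by a path of
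length at most $4r$. Do this from both $u$ and $v$, with $r=c(u,v)$. The two
points reached are within $9r$, so they are equal or adjacent. Thus the arcs,
viewed as edges, contain a $u$--$v$ path of length at most $17r$.

For each $w$, list its in-neighbors $u_1,u_2,\dots$ by nondecreasing distance
$a_i=c(u_i,w)$. Since $\rho(u_i)\ge a_i/9$, the bound~\eqref{eq:pack} shows
that at most $\ell$ of the $a_i$ lie in any interval $[a/2,a]$. Hence
$a_{i-\ell}<a_i/2$. To form $H$, keep the edge $u_iw$ for $i\le\ell$, and
replace it by $u_iu_{i-\ell}$ for $i>\ell$. The resulting edge has length at
most $\frac32a_i$. Summing a geometric series, $H$ has a $u_i$--$w$ path of
length at most $3a_i$. This proves the bound of $51$. Each vertex occurs at
most $\ell$ times in each of the roles $u_i$, $u_{i-\ell}$ and $w$, so its
degree is at most $3\ell$.

Now fix $B(x,r)$, and call $v$ \emph{big} if $\rho(v)\ge r/18$.
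By~\eqref{eq:pack}, $B(x,2r)$ contains at most $2\ell$ big points. They meet at
most $6\ell^2$ edges. Consider an edge of length at least $r$ with an end
$y\in B(x,r)$ that is not big. It comes from an arc $u_i\to w$ with
$a_i\ge r/2$, so $u_i$ and $w$ are big. Therefore $y=u_{i-\ell}$ and
\[
a_{i-\ell}\le9\rho(y)<r/2\le a_i .
\]
In particular $w\in B(x,2r)$. There are at most $2\ell$ choices of $w$, and for
each of them at most $\ell$ indices $i$ satisfy $a_{i-\ell}<r/2\le a_i$. The
total is at most $8\ell^2$.
\end{proof}

\subsection{Modifying an Optimal Solution}

The algorithm outputs a minimum spanning tree $T$ of $H$. The rest of this
section proves that this tree has the required property.

Let $G^*$ be an optimal solution. For a ball $B$ of radius $r$, we may replace
the edges of $G^*[B]$ by the thickening of a minimum spanning tree of $B$. By
optimality,
\begin{equation}\label{eq:optlight}
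c(G^*[B])\le\kappa\mst(B)\le2\kappa qr .
\end{equation}
So $G^*$ is locally light. It need not be lanky, but a cheap set of edges is
responsible for any failure.

\begin{lemma}\label{lm:deep}
For every integer $t\ge1$, the graph $G^*$ has a $t$-lanky spanning subgraph
$F$ with $c(G^*)-c(F)\le\frac{24\kappa q}t\,c(G^*)$.
\end{lemma}

\begin{proof}
Sort the edges of $G^*$ by nondecreasing length. Say that $f$ \emph{dominates}
$e$ if $f$ comes after $e$ and some end of $f$ is within $2c(e)$ of some end of
$e$. Let $F$ consist of the edges dominated by fewer than $t$ edges.

Consider the edges of $F$ of length at least $r$ with an end in $B(x,r)$. The
first of them is dominated by all the others. So there are at most $t$ of them,
and $F$ is $t$-lanky.

Fix an edge $f$ and one of its ends $y$. The edges $e$ with $c(e)\in(a/2,a]$
that have an end within $2c(e)$ of $y$ lie inside $B(y,3a)$.
By~\eqref{eq:optlight}, they cost at most $6\kappa qa$ in total. Sum over
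$a=c(f),c(f)/2,\dots$ and over both ends of $f$. The edges dominated by $f$
cost at most $24\kappa q\,c(f)$. Summing over $f$ counts each edge outside $F$
at least $t$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemma~\ref{lm:deep} with $t=\lceil1224\kappa^2q/\eps\rceil$. Let $Z$ be a
cheapest subgraph of $H$ that connects the two ends of each edge of $G^*$
outside $F$. It is a forest, and
\[
c(Z)\le51\cdot\frac{24\kappa q}t\,c(G^*)\le\frac\eps\kappa\,c(G^*).
\]
Let $G$ be the union of $F$ and the thickenings of the components of $Z$. By
Lemma~\ref{lm:basic}(a) and~(c), $G$ is feasible and $c(G)\le(1+\eps)c(G^*)$.

Both $Z$ and $T$ are $102q$-locally light. Indeed, the points of a ball of
radius $r$ can be connected by a subgraph of $H$ of cost at most $51\cdot2qr$.
Substituting this subgraph for the edges of $Z$ or $T$ inside the ball
preserves all connections, and both graphs were chosen to be cheapest.

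Hence $\Gamma=F\cup Z\cup T$ is $(2\kappa+204)q$-locally light. It is also
$(t+8\ell^2)$-lanky, because $Z\cup T\subseteq H$. By Lemma~\ref{lm:carve}, it
has a carving of some width $k=k(d,q,\eps)$. For each set $X$ of this carving,
Lemma~\ref{lm:basic}(c) gives
\[
|\partial_{G\cup T}X|\le|\partial_{F\cup T}X|+\kappa|\partial_ZX|
\le(\kappa+1)k .
\]
So we may take $K=(\kappa+1)k$.
\end{proof}

\section{Dynamic Programming over Finite Fields: Proof of Theorem~\ref{thm:dp}}

Instances with $n\le d+1$ can be solved by enumeration, so assume $n\ge d+2$.

\subsection{Small Certificates}

\begin{definition}
A \emph{certificate} for $G$ over a field $\F$ is a placement $p:V\to\F^d$
together with a stress $\omega$ of $p$ such that
\[
\rank R(p)\ge dn-D\qquad\text{and}\qquad\rank\Omega(\omega)\ge n-d-1 .
\]
\end{definition}

The next lemma is a form of the argument behind the randomized test
of~\cite{GHT10}.

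\begin{lemma}\label{lm:cert}
A graph with a certificate over some field is feasible. Every feasible graph
has a certificate over $\F_P$ for some prime $P\le P_0$, where $P_0=O(n^3)$.
\end{lemma}

\begin{proof}
Treat the coordinates of $p$ as indeterminates. Choose a square submatrix $A$
of $R(p)$ of order $dn-D$ whose determinant is a nonzero polynomial. If there
is none, then $G$ has no certificate and is not feasible. Let $A'$ be the
submatrix on the same columns and the remaining rows. For a row vector $\theta$
of indeterminates indexed by those rows, define
\[
\widetilde\omega(p,\theta)=
\bigl(-\theta A'\operatorname{adj}(A),\ \det(A)\,\theta\bigr),
\]
where the first block is indexed by the rows of $A$. Its entries are integer
polynomials, and it has two properties.
\begin{enumerate}
\item[(i)] $\widetilde\omega R(p)=0$ identically. The product vanishes on the
chosen columns. These span the column space over $\mathbb Q(p)$, because the
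rank is at most $dn-D$.
\item[(ii)] Over any field, let $\omega$ be a stress of a placement $p$, and
let $\theta$ be its restriction to the rows of $A'$. Then
$\widetilde\omega(p,\theta)=\det(A)\,\omega$. To see this, restrict
$\omega R(p)=0$ to the chosen columns and multiply by $\operatorname{adj}(A)$.
\end{enumerate}

Consider all polynomials $\Phi(p,\theta)$ obtained by multiplying $\det(A)$ by
a minor of $\Omega(\widetilde\omega)$ of order $n-d-1$, for all choices of $A$
and of the minor. By (i) and (ii), $G$ has a certificate over $\F$ if and only
if some $\Phi$ takes a nonzero value over $\F$.

If $G$ has a certificate, then some $\Phi$ is a nonzero integer polynomial.
Evaluate it at algebraically independent real values of $p$ and $\theta$. This
gives a certificate with generic $p$, so $G$ is feasible by
Theorem~\ref{thm:known}(2).

Conversely, a feasible graph has a real certificate by
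Theorem~\ref{thm:known}, so some $\Phi$ is nonzero. Its degree is $O(n^2)$.
Hence it is nonzero at an integer point with coordinates between $0$ and
$\deg\Phi$. At this point the entries of $\widetilde\omega$ have absolute value
at most $2^{O(n\log n)}$, so $|\Phi|\le2^{O(n^2\log n)}$. This value has
$O(n^2\log n)$ prime factors. Some prime $P=O(n^3)$ does not divide it, and we
obtain a certificate over $\F_P$.
\end{proof}

\subsection{Partial Solutions and Their Signatures}

Fix a prime $P\le P_0$, and let $\F=\F_P$. A \emph{partial solution} on a
nonempty set $X\subseteq V$ consists of the following.
\begin{itemize}
\item An edge set $E$ in which every edge has an end in $X$ and at most $K$
edges leave $X$. Let $W$ be the set of all ends of the leaving edges, so
$|W|\le2K$.
\item Maps $p:X\cup W\to\F^d$ and $\omega:E\to\F$ for which every vertex of $X$
is in equilibrium.
\end{itemize}
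Its \emph{cost} is $\frac12\sum_{v\in X}\sum_{u:uv\in E}c(u,v)$. It determines
two vector spaces:
\begin{align*}
L^R&=\bigl\{y\in(\F^d)^{X\cup W}:\
 (p_u-p_v)\cdot(y_u-y_v)=0\text{ for all }uv\in E\bigr\},\\
L^\Omega&=\bigl\{z\in\F^{X\cup W}:\
 \textstyle\sum_{u:uv\in E}\omega_{uv}(z_v-z_u)=0\text{ for all }v\in X\bigr\}.
\end{align*}
Its \emph{signature} records the leaving edges, their values under $\omega$,
and the restriction of $p$ to $W$. For each of the two spaces, it also records
the dimension and the projection onto the coordinates of $W$.

These projections are subspaces of spaces of dimension at most $2dK$. So each
$X$ has at most $n^{O(K)}P^{O(d^2K^2)}$ signatures, a polynomial number. A
signature can be computed by Gaussian elimination. A partial solution on $V$ is
a graph with a certificate exactly when
\begin{equation}\label{eq:accept}
\dim L^R\le D\qquad\text{and}\qquad\dim L^\Omega\le d+1 .
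\end{equation}

Partial solutions on disjoint sets $X_1$ and $X_2$ are \emph{compatible} if
\begin{itemize}
\item they have the same edges between $X_1$ and $X_2$, with the same values
of $\omega$;
\item their placements agree on $W_1\cap W_2$; and
\item at most $K$ of their edges leave $X_1\cup X_2$.
\end{itemize}
For given $X_1$ and $X_2$, compatibility depends only on the signatures.

\begin{lemma}\label{lm:merge}
The union of compatible partial solutions is a partial solution on
$X_1\cup X_2$. Its cost is the sum of their costs. Its signature is determined
by $X_1$, $X_2$ and their signatures.
\end{lemma}

\begin{proof}
A vertex of $X_1\cap W_2$ is an end of an edge between $X_1$ and $X_2$, so it
lies in $W_1$. By symmetry,
\begin{equation}\label{eq:overlap}
(X_1\cup W_1)\cap(X_2\cup W_2)=W_1\cap W_2 .
\end{equation}
Thus the placements combine. In the union, the edges at a vertex of $X_i$ are
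exactly those of the $i$th partial solution. So equilibrium is preserved and
costs add. We have $W\subseteq W_1\cup W_2$, and the leaving edges, their
values and $p|_W$ can be read from the two signatures.

Let $L_1$, $L_2$ and $L$ be the spaces of either one kind for the two partial
solutions and their union. The equations of $L$ are those of $L_1$ together
with those of $L_2$. By~\eqref{eq:overlap}, $L$ consists of the pairs in
$L_1\times L_2$ that agree on $W_1\cap W_2$.

Let $\overline L_i$ be the projection of $L_i$ onto $W_i$. Let $\overline L$
consist of the pairs in $\overline L_1\times\overline L_2$ that agree on
$W_1\cap W_2$. The projection $L\to\overline L$ is onto, and its kernel is the
product of the kernels of the projections $L_i\to\overline L_i$. Hence
\[
\dim L=\dim\overline L+\sum_{i=1}^2\bigl(\dim L_i-\dim\overline L_i\bigr).
\]
Also, $L$ and $\overline L$ have the same projection onto $W$. Both are
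therefore determined by the signatures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Let $\mathcal X$ be the family of nonempty sets $X\subseteq V$ with
$|\partial_TX|\le K$. Since $T$ is connected, $\partial_TX$ determines $X$ up
to complementation. So $\mathcal X$ has $O(n^K)$ members and can be listed in
polynomial time.

For each prime $P\le P_0$, process the sets $X\in\mathcal X$ in order of
increasing size. For each signature, store the cheapest partial solution on $X$
generated so far.
\begin{itemize}
\item If $X$ is a singleton, generate all partial solutions on $X$. They have
at most $K$ edges, so there are polynomially many.
\item Otherwise, consider every partition of $X$ into $X_1,X_2\in\mathcal X$.
Generate the unions of all compatible pairs of stored partial solutions.
\end{itemize}
Return the cheapest graph stored for $X=V$ that satisfies~\eqref{eq:accept},
over all primes. The running time is polynomial. By Lemma~\ref{lm:cert}, any
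returned graph is feasible.

Now let $G$ be as in the theorem, and fix a carving of $G\cup T$ of width at
most $K$. By Lemma~\ref{lm:cert}, $G$ has a certificate over $\F_P$ for some
$P\le P_0$. Every set $X$ of the carving belongs to $\mathcal X$. The edges of
$G$ that meet $X$, with the values from the certificate, form a partial
solution on $X$. The partial solutions on the two parts of a split are
compatible.

By Lemma~\ref{lm:merge} and induction along the carving, the table for $X$
contains an entry with the same signature and no greater cost. For $X=V$, this
entry satisfies~\eqref{eq:accept} and costs at most $c(G)$.
\end{proof}

\end{document}
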